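\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{df}{Def}[section]
\newtheorem{teo}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{conv}[df]{Convention}

\newcommand{\HH}{\mathsf{H}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\cont}{\mathfrak{c}}

\title{On Henkin quantifiers with one universal variable per row}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the three-row Henkin quantifier $\HH_3$ is not definable from the quantifiers $\EE_n$, which have two rows of the form $\forall x\exists y_1\dots\exists y_n$. Nesting and negation are allowed without restriction, and the result holds already on countable structures. This gives a negative answer to the open question whether every logic $L(\HH_k)$ is contained in some $L(\EE_n)$.

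We also prove that the quantifiers $\HH_k$, taken all together, fail to define a Henkin quantifier with five variables.

The two theorems lead to a syntactical criterion which tells, for any Henkin quantifier, whether it can be defined by means of rows with a single universal variable, and exactly how many rows are needed.
\end{abstract}

\section*{Introduction and overview}

Henkin quantifiers (\cite{Hen61}) are quantifier prefixes in which each existential variable depends on a prescribed set of universal variables. Two of the most studied families are
\[
\HH_k=\begin{pmatrix}\forall x_1\,\exists y_1\\ \vdots\\ \forall x_k\,\exists y_k\end{pmatrix}
\qquad\text{and}\qquad
\EE_n=\begin{pmatrix}\forall x_1\,\exists y_1\dots\exists y_n\\ \forall x_2\,\exists z_1\dots\exists z_n\end{pmatrix}.
\]
Both assert the existence of unary functions. Write $L(\HH_\omega)$ and $L(\EE_\omega)$ for the extensions of first-order logic by these families, and $L^*$ for the extension by all Henkin quantifiers. It is easily seen that
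\begin{equation}\label{CHAIN}
L(\EE_\omega)\leq L(\HH_\omega)\leq L^*.
\end{equation}

There are reasons for suspecting that these logics coincide. Krynicki (\cite{Kry93}) proved that two rows suffice for defining all Henkin quantifiers, if a row may contain many universal variables. Moreover, the additional existential variables of $\EE_n$ can store the intermediate values of a composition of functions. In this way Mostowski and Zdanowski (\cite{MosZda04}) carried over to $L(\EE_\omega)$ the undecidability of $L(\HH_\omega)$ in the empty vocabulary (\cite{KryMos92}). Whether for each $k$ there is an $n$ with $L(\HH_k)\leq L(\EE_n)$ is stated as an open question by Zdanowski (\cite[section 2]{Zda19}). The usual tool for separating generalized quantifiers is their arity (see \cite{Hel89}), but it does not help here, since the arities of the $\EE_n$ are unbounded.

We show that the answer is negative already for $k=3$. The sentence
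\[
\begin{pmatrix}\forall x_0\,\exists y_0\\ \forall x_1\,\exists y_1\\ \forall x_2\,\exists y_2\end{pmatrix}
\Big(\bigwedge_{i<j}x_i\neq x_j\ \rightarrow\ R(y_0,x_1,x_2)\lor R(y_1,x_0,x_2)\lor R(y_2,x_0,x_1)\Big)
\]
has no equivalent in $L(\EE_\omega)$. The second inclusion of \eqref{CHAIN} is strict as well: the quantifier
\[
\WW=\begin{pmatrix}\forall x\,\forall y\,\exists w\\ \forall z\,\exists v\end{pmatrix}
\]
is not definable in $L(\HH_\omega)$.

These two examples turn out to represent the only kinds of obstruction. We attach to every Henkin quantifier a \emph{width}, which is a natural number or $\infty$ and is read off the dependency sets. Our main result (Theorem \ref{MAIN}) says that a quantifier is definable by means of $k$ rows, with one universal variable each, if and only if its width is at most $k$.

Both separations compare a countable random structure with a structure that is generated by Skolem functions as freely as possible. In the first we use the fact that a quantifier with $k$ rows only inspects what can be reached from $k$ starting points. Tuples that are spread over more than $k$ independent parts of the structure can then be left out of the relation. In the second no tuple escapes inspection, and we use Ramsey theory to keep the relation simple.

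Section \ref{DEFS} fixes the notation and defines the width. Section \ref{RANDOM} contains two lemmas on random structures. The two separations are proved in sections \ref{ROWS} and \ref{BINARY}, and the characterization in section \ref{CHAR}. Some corollaries are collected in section \ref{CONS}.

\section{Henkin quantifiers}\label{DEFS}

We work in ZFC. Structures may have any cardinality, unless we say otherwise.

\begin{df}
A \textbf{Henkin quantifier} $Q$ consists of a finite set of universal variables, a finite nonempty set of existential variables and, for each existential variable $y$, a set $D_y$ of universal variables (its \textbf{dependency set}). The formula $Q\varphi$ holds if there are functions $f_y$ such that $\varphi$ is true for all values of the universal variables, when each $y$ takes the value of $f_y$ on the variables of $D_y$.
\end{df}

For a family $\mathcal Q$ of quantifiers, $L(\mathcal Q)$ is the closure of the atomic formulas under the connectives, $\exists$, $\forall$ and the members of $\mathcal Q$. We write $L\leq L'$ if every sentence of $L$ is equivalent to a sentence of $L'$, and $L<L'$ if in addition $L'\not\leq L$.

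\begin{df}
We denote by $\EE^k_n$ the quantifier with $k$ rows $\forall x_i\exists y_{i1}\dots\exists y_{in}$ $(1\leq i\leq k)$, in which $y_{ij}$ depends only on $x_i$. We put $\EE^k_\omega=\{\EE^k_n\mid n\geq1\}$.
\end{df}

Thus $\EE_n=\EE^2_n$ and $\HH_k=\EE^k_1$. One defines $\EE^k_n$ from $\HH_{kn}$ by dividing the rows into $k$ groups, and imposing the matrix only when the universal variables of each group are equal. So $L(\HH_\omega)$ has the same expressive power as the union of the logics $L(\EE^k_\omega)$.

A quantifier obtained from $Q$ by deleting variables is definable from $Q$: apply $Q$ to a formula in which those variables do not occur, and give the deleted universal variables a fixed value in the Skolem functions.

\begin{df}
Join two existential variables of $Q$ by an edge if their dependency sets are incomparable under inclusion. A \textbf{component} of $Q$ is a connected component $C$ of this graph. Put
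\[
X_C=\bigcap_{y\in C}D_y,\qquad U_C=\bigcup_{y\in C}D_y.
\]
The \textbf{reduced dependency set} of $y\in C$ is $D_y\setminus X_C$.

The \textbf{width} of $Q$ is $\infty$ if some reduced dependency set has at least two elements. Otherwise it is the maximum of the numbers $|U_C\setminus X_C|$.
\end{df}

For example, a linear prefix has width $0$, the quantifier $\EE^k_n$ has width $k$ for $k\geq2$, and $\WW$ has width $\infty$. A quantifier with the two dependency sets $\{u,x\}$ and $\{u,z\}$ has width $2$.

\section{Two lemmas on random structures}\label{RANDOM}

Fix $r\geq2$. An \textbf{$r$-digraph} is a structure with one $r$-ary relation $R$, which holds only of tuples without repetitions. An \textbf{atom over} a set $D$ is a formula $R(u_1,\dots,u_r)$ in which one $u_i$ is the variable $z$ and the others are distinct elements of $D$. A \textbf{link over} $D$ is an assignment of truth values to the atoms over $D$; we also regard it as a set of literals.

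Let $T_r$ be the theory of $r$-digraphs with the \emph{extension axioms}, which say that every link over a finite set is realized outside that set. By the usual back-and-forth argument, $T_r$ has a unique countable model $A=A_r$. Every finite $r$-digraph embeds into $A$, and every finite partial isomorphism of $A$ extends to an automorphism.

\begin{df}
A formula $\psi(\vec c)$ is \textbf{$k$-local} if it has the form
\[
\exists\vec f\ \forall x_1\dots\forall x_k\ \theta\big(\vec c,x_1,\vec f(x_1),\dots,x_k,\vec f(x_k)\big),
\]
where $\vec f$ is a finite list of unary function symbols and $\theta$ is a quantifier-free formula in $R$ and $=$.

An $r$-digraph $B$ is \textbf{$(k,m)$-rich} if $A\models\psi(\vec a)$ implies $B\models\psi(\vec b)$ whenever $\psi$ is $k$-local with at most $m$ free variables and $\vec a\mapsto\vec b$ is a partial isomorphism from $A$ to $B$.
\end{df}

Richness is a restricted form of resplendence, in the sense of Barwise and Schlipf (\cite{BarSch76}). It is a one-sided condition, but it suffices for handling negation and nesting.

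\begin{lem}\label{TRANSFER}
For every formula $\varphi$ of $L(\EE^k_\omega)$ in the vocabulary $\{R\}$ there are a number $m$ and a quantifier-free formula which is equivalent to $\varphi$ in $A$ and in all $(k,m)$-rich $r$-digraphs. In particular, if $\varphi$ is a sentence, it has the same truth value in all these structures.
\end{lem}

\begin{proof}
We count $\top$ and $\bot$ as quantifier-free, and argue by induction on $\varphi$. The steps for the connectives are trivial. Applying $\EE^k_n$ to a quantifier-free formula yields a $k$-local formula. So does applying $\exists$, because $\exists w\,\theta(\vec c,w)$ is equivalent to $\exists f\forall x_1\theta(\vec c,f(x_1))$. It is therefore enough to treat a $k$-local formula $\psi(\vec c)$.

The relation defined by $\psi$ in $A$ is invariant under automorphisms, so it is defined by a quantifier-free formula $\psi^*$. Every quantifier-free type of a tuple in an $r$-digraph is realized in $A$. Hence $\psi^*$ implies $\psi$ in every $(k,m)$-rich structure, provided that $m\geq|\vec c|$.

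For the converse, add $\vec f$ and $\vec c$ to the vocabulary. The theory $T_r\cup\{\forall\vec x\,\theta,\neg\psi^*\}$ has no countable model, since such a model would be an expansion of $A$. By the L\"owenheim--Skolem and compactness theorems, $\psi$ implies $\psi^*$ in all $r$-digraphs that satisfy a certain finite set of extension axioms. The existence of a realization of a link is a $k$-local property of the parameters. So these axioms hold in all $(k,m)$-rich structures, for $m$ large enough.
\end{proof}

In order to build rich structures, we must extend given Skolem functions to an element whose link is prescribed. The next lemma does this in a uniform way, and keeps the new values away from the elements that were added to $A$ before. By a \emph{term} we mean a composition of functions from $\vec f$, possibly the identity.

\begin{lem}\label{FRESH}
Let $\vec f$ be unary functions on $A$, and let $N$ be an $\aleph_1$-saturated elementary extension of $(A,\vec f)$. For every link $\alpha$ over $A$ there is a complete type $p_\alpha(z)$ over $A$, in the vocabulary of $N$, such that:\\
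1) $p_\alpha$ contains $\alpha$ and the formulas $z\neq a$, for $a\in A$;\\
2) if $A\subseteq D\subseteq N$, $D$ is countable and $\ell$ is a link over $D$ which extends $\alpha$, then some $z\in N$ realizes $p_\alpha\cup\ell$ and satisfies $t(z)\notin D\setminus A$ for all terms $t$.
\end{lem}

\begin{proof}
For each finite $F\subseteq A$, choose $Z_F\subseteq A\setminus F$ consisting of exactly one realization of each link over $F$. Take an ultrafilter on the finite subsets of $A$ which contains all the sets $\{F'\mid F'\supseteq F\}$. For $X\subseteq A$, let $\mu(X)$ be the limit of $|X\cap Z_F|/|Z_F|$ along this ultrafilter. Then $\mu$ is a finitely additive probability measure, points are null, and the atoms over $A$ are independent events of probability $1/2$.

For an atom $\rho$, let $\chi_\rho$ be $1$ where $\rho$ holds and $-1$ elsewhere. For a finite set $\Sigma$ of atoms put $\chi_\Sigma=\prod_{\rho\in\Sigma}\chi_\rho$. The functions $\chi_\Sigma$ are orthonormal with respect to $\mu$.

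Every finite part of $\alpha$ defines a set of positive measure. So there is an ultrafilter on $A$ which contains these sets and all sets of measure $1$. Let $p_\alpha$ consist of the formulas that define a member of this ultrafilter. Then 1) holds, and every formula of $p_\alpha$ defines a set of positive measure.

To prove 2), fix $\varphi\in p_\alpha$, a number $n$ and a finite set $\tau$ of terms. Let $\varphi$ define the set $X$, of measure $\varepsilon$. Choose $\delta>0$ with $(1+n|\tau|)\delta<2^{-n}\varepsilon$. By Bessel's inequality, only finitely many $\Sigma$ satisfy $|\int_X\chi_\Sigma\,d\mu|\geq\delta$. Also, only finitely many $d\in A$ satisfy $\mu(t^{-1}(d))\geq\delta$ for some $t\in\tau$. Let $F$ be a finite set which contains these elements $d$ and the parameters of these sets $\Sigma$.

Suppose that $\rho_1,\dots,\rho_j$, with $j\leq n$, are distinct atoms, each having a parameter outside $F$. For any signs $e_1,\dots,e_j$, expanding the product gives
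\[
\mu\big(X\cap\{z\mid\chi_{\rho_i}(z)=e_i\text{ for all }i\}\big)
=\int_X\prod_{i\leq j}\frac{1+e_i\chi_{\rho_i}}{2}\,d\mu\ \geq\ 2^{-n}\varepsilon-\delta .
\]
Given at most $n$ elements $d\notin F$, the sets $t^{-1}(d)$ with $t\in\tau$ have total measure at most $n|\tau|\delta$. So some $z$ satisfies $\varphi$, gives the $\rho_i$ the prescribed values, and avoids all these sets.

For fixed $\varphi,n,\tau$ and $F$, what we have just proved is a first-order statement with parameters from $A$. Hence it holds in $N$. The elements of $D\setminus A$ lie outside $F$, and the literals of $\ell$ which mention none of them belong to $p_\alpha$. Thus every finite part of the requirements in 2) is satisfiable in $N$, and saturation completes the proof.
\end{proof}

\begin{conv}
A \textbf{template} is a pair $(\psi,\vec a)$, where $\psi$ is $k$-local for some $k$ and $A\models\psi(\vec a)$. There are countably many templates. For each of them we fix witnessing functions $\vec f$ on $A$, together with $N$ and types $p_\alpha$ as in Lemma \ref{FRESH}.

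A \textbf{task} in an $r$-digraph $B$ is a template $(\psi,\vec a)$ together with a tuple $\vec b$ from $B$ such that $\vec a\mapsto\vec b$ is a partial isomorphism. To \textbf{add a kernel} for the task is to extend $\vec b$ to a copy $K$ of $A$, in which $\vec b$ corresponds to $\vec a$ and all the other elements are new. A tuple which contains a new element and is not contained in $K$ is left out of $R$.
\end{conv}

\section{Towards a characterization: the number of rows}\label{ROWS}

Let $k\geq1$ and $r=k+1$. Let $\sigma_k$ be the sentence
\[
\begin{pmatrix}\forall x_0\,\exists y_0\\ \vdots\\ \forall x_k\,\exists y_k\end{pmatrix}
\Big(\bigwedge_{i<j}x_i\neq x_j\ \rightarrow\ \bigvee_{i=0}^k R(y_i,x_0,\dots,x_{i-1},x_{i+1},\dots,x_k)\Big).
\]

\begin{teo}\label{ROWTHM}
The $L(\HH_{k+1})$ sentence $\sigma_k$ is not equivalent to any sentence of $L(\EE^k_\omega)$, even on countable structures.
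\end{teo}

\begin{proof}
First, $\sigma_k$ is true in $A$. Enumerate $A$ as $a_0,a_1,\dots$. By the extension axioms we can choose $g(a_n)$ so that $R(g(a_n),\vec u)$ holds for all $k$-tuples $\vec u$ of distinct elements of $\{a_0,\dots,a_{n-1}\}$. Use $g$ in every row. If $x_i$ is the last of $x_0,\dots,x_k$ in the enumeration, then the $i$-th disjunct holds.

By Lemma \ref{TRANSFER}, it remains to find, for every $m$, a countable $(k,m)$-rich structure $B$ in which $\sigma_k$ is false.

\emph{The construction.} We begin with a countably infinite set $S$ on which $R$ is empty, and proceed in $\omega$ steps. Each step adds countably many elements and leaves $R$ unchanged on the old ones. We only consider tasks whose formula is $k$-local with at most $m$ free variables.

A task that has been started has a kernel $K$, finitely many further sets $P_1,\dots,P_l$, which we call its \emph{petals}, and an injection $e$ from their disjoint union $K\cup P_1\cup\dots\cup P_l$ into its structure $N$. We maintain the following conditions:\\
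(a) $e$ maps $K$ onto $A$, and $\vec b$ to $\vec a$;\\
(b) each set $e(K\cup P_i)$ is closed under $\vec f$;\\
(c) $e$ preserves $R$ and its negation on every union of $K$ with at most $k$ petals.

There are two kinds of steps. A step of the first kind starts a task, by adding a kernel for it. A step of the second kind takes a started task and an existing element $b$ outside the domain of its injection $e$. Transport the link of $b$ over $\mathrm{dom}(e)$ to a link over $D=\mathrm{ran}(e)$, and realize it by an element $z\in N$ as in Lemma \ref{FRESH}. The set
\[
Y=\{t(z)\mid t\text{ is a term}\}\setminus A
\]
contains $z$ and is disjoint from $D$. Form a new petal $P$ out of $b$, which we call its \emph{root}, and one new element for each member of $Y\setminus\{z\}$. Extend $e$ accordingly, with $e(b)=z$. A tuple that contains a new element is put into $R$ if and only if
\begin{itemize}
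\item it lies in the union of $K$, $P$ and at most $k-1$ other petals of this task, and
\item its image under $e$ is in $R$.
\end{itemize}
Conditions (a) and (b) are clearly preserved. Condition (c) holds by definition for the tuples with a new element, and by the choice of $z$ for the old tuples that contain $b$.

We schedule the steps so that every task is eventually started, and every element eventually enters the domain of every task. Let $B$ be the resulting structure.

\emph{$B$ is $(k,m)$-rich.} Fix a task. In the limit, $e$ is defined on all of $B$, and by (b) we can pull the functions $\vec f$ back to $B$. For any $x_1,\dots,x_k$, the elements $\vec b$, $x_i$, $\vec f(x_i)$ lie in the union of $K$ with at most $k$ petals. Their images satisfy $\theta$ in $N$. By (c), they satisfy $\theta$ in $B$.

\emph{$\sigma_k$ is false in $B$.} We claim that for every $v\in B$ there is a set $S_v\subseteq S$, of at most $m+1$ elements, such that
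\begin{equation}\label{SUPP}
R(v,s_1,\dots,s_k)\text{ and }s_1,\dots,s_k\in S\quad\text{imply}\quad s_i\in S_v\text{ for some }i.
\end{equation}
For $v\in S$ take $S_v=\emptyset$. For any other $v$, the tuples in \eqref{SUPP} are decided at the step that creates $v$. If $v$ is created in a kernel, let $S_v$ consist of the entries of $\vec b$ which are in $S$. If $v$ is created in a petal $P$, let $S_v=S\cap(K\cup P)$; this set contains only entries of $\vec b$ and possibly the root of $P$. Each of the $k-1$ other petals allowed by the construction contains at most one element of $S$, namely its root. So one of the $k$ distinct elements $s_i$ lies in $K\cup P$, and the claim is proved.

Now let $g_0,\dots,g_k$ be any unary functions on $B$. Among $n$ given elements of $S$, there are at most $(k+1)^2(m+2)n^k$ tuples $(x_0,\dots,x_k)$ such that
\[
x_j\in\{x_i\}\cup S_{g_i(x_i)}\quad\text{for some }i\neq j.
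\]
For large $n$ this is less than $n^{k+1}$. Any remaining tuple has distinct entries, and by \eqref{SUPP} it makes all the disjuncts of $\sigma_k$ false.
\end{proof}

\section{Dependence on two variables}\label{BINARY}

Throughout this section $r=2$, and we speak simply of digraphs. Let $\pi$ be the sentence
\[
\begin{pmatrix}\forall x\,\forall y\,\exists w\\ \forall z\,\exists v\end{pmatrix}
\Big(x\neq y\rightarrow\big(w\neq x\ \land\ (z=w\rightarrow v=x)\ \land\ (v\neq z\rightarrow(R(w,z)\leftrightarrow v=y))\big)\Big).
\]
It says that there are a function $h$ and elements $w_{xy}$, for $x\neq y$, such that $h(w_{xy})=x\neq w_{xy}$, and such that $R(w_{xy},z)$ is equivalent to $h(z)=y$ for all $z$ not fixed by $h$. In particular,
\begin{equation}\label{SHIFT}
R(w_{xy},w_{x'y'})\iff x'=y .
\end{equation}
This is the pattern of the shift graphs of Erd\H{o}s and Hajnal (\cite{ErdHaj68}). We will construct a large digraph which is $(k,m)$-rich for all $k$ and $m$, and which is too simple to contain this pattern.

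For this purpose we need to control the arcs between different petals. For distinct $u,v$, let $\lambda(u,v)$ be the pair of truth values of $R(u,v)$ and $R(v,u)$. It belongs to a four-element set $\Lambda$, and a link over $D$ amounts to a function $D\to\Lambda$.

Fix a template, and enumerate its terms with the identity first. For a link $\alpha$ over $A$, call a term $t$ an \textbf{$\alpha$-name} if $p_\alpha$ contains $t(z)\neq a$ for all $a\in A$, and $t(z)\neq t'(z)$ for all earlier terms $t'$. The identity is always an $\alpha$-name.

\begin{df}
A \textbf{scheme} is a linearly ordered set $I$ with the following labels: a link $\alpha_i$ over $A$ for each $i\in I$, and a function $\beta_{ij}$ from terms to $\Lambda$ for each pair $i<j$.

A \textbf{realization} of $I$ is a digraph with functions $\vec f$ which extends $(A,\vec f)$, satisfies the universal sentence $\forall\vec x\,\theta(\vec a,\dots)$ of the template, and is generated over $A$ by elements $z_i$ $(i\in I)$ such that:\\
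1) $z_i$ satisfies the quantifier-free formulas of $p_{\alpha_i}$;\\
2) if $i<j$, $t$ is an $\alpha_i$-name and $t'$ is an $\alpha_j$-name, then $t(z_i)\neq t'(z_j)$ and $\lambda(t(z_i),z_j)=\beta_{ij}(t)$.
\end{df}

In a realization, every element outside $A$ is $t(z_i)$ for a unique $i$ and a unique $\alpha_i$-name $t$.

We will use the theorem of Ne\v{s}et\v{r}il and R\"odl (\cite{NesRod77}; also Abramson and Harrington, \cite{AbrHar78}): \emph{for all finite linearly ordered structures $P$ and $I$ in a finite relational vocabulary, and every number $q$, there is a finite linearly ordered structure $J$ such that, whenever the induced copies of $P$ in $J$ are coloured with $q$ colours, all the copies of $P$ inside some induced copy of $I$ have the same colour.} Its combination with compactness in the next proof is the standard method for obtaining generalized indiscernibles and canonical functions (see \cite{BodPin11}).

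\begin{lem}\label{CANON}
For every template there is a $\Lambda$-valued function $\Gamma$ such that every scheme has a realization in which
\begin{equation}\label{GAMMA}
\lambda\big(t(z_i),t'(z_j)\big)=\Gamma(\alpha_i,\alpha_j,\beta_{ij},t,t')
\end{equation}
for all $i<j$, all $\alpha_i$-names $t$ and all $\alpha_j$-names $t'$.
\end{lem}

\begin{proof}
Every finite scheme has a realization inside $N$. Indeed, choose the $z_j$ in increasing order by Lemma \ref{FRESH}, taking as $D$ the substructure generated by $A$ and the earlier $z_i$, and as $\ell$ the link prescribed by $\alpha_j$ and the $\beta_{ij}$. The universal sentence of the template passes from $N$ to the substructure so generated.

For a finite scheme $I$ and a finite set $\tau$ of terms, let $G(I,\tau)$ be the set of those $\Gamma$ for which some realization of $I$ satisfies \eqref{GAMMA} for all names in $\tau$. Membership in $G(I,\tau)$ depends on finitely many values of $\Gamma$. So $G(I,\tau)$ is a closed subset of a compact product of copies of $\Lambda$.

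We show that it is not empty. View $I$ as an ordered structure, with a unary or binary predicate for each label that occurs in it. Apply the Ne\v{s}et\v{r}il--R\"odl theorem in succession to each two-element substructure $P$ of $I$, with $q=4^{|\tau|^2}$, and let $J$ be the result. Points and pairs of $J$ which are not labelled as in a scheme belong to no copy of $I$; relabel them so that $J$ becomes a scheme. Take a realization of $J$, and colour each pair $i<j$ by the table of the values $\lambda(t(z_i),t'(z_j))$ for names $t,t'\in\tau$. On some copy of $I$, the colour of a pair depends only on $(\alpha_i,\alpha_j,\beta_{ij})$. The substructure generated over $A$ by this copy witnesses that $G(I,\tau)\neq\emptyset$.

Finitely many finite schemes are contained in a single one, so the sets $G(I,\tau)$ have the finite intersection property. Let $\Gamma$ belong to all of them. For an arbitrary scheme, consider the diagram of $(A,\vec f)$, irreflexivity of $R$, the universal sentence of the template, conditions 1) and 2), and \eqref{GAMMA}. These form a first-order theory with constants for $A$ and the $z_i$. It is finitely satisfiable by the choice of $\Gamma$. In any of its models, the substructure generated by the constants is as required.
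\end{proof}

Conditions 1), 2) and \eqref{GAMMA} determine the realization up to isomorphism; we call it $M(I)$. If $I$ is a subscheme of $I'$, then $M(I)$ is a substructure of $M(I')$.

\begin{df}
A set of vertices of a linearly ordered digraph is \textbf{decomposable} if each of its finite subsets with at least two elements can be split into nonempty parts $X_0,X_1$ such that $X_0$ precedes $X_1$, and $\lambda(u,v)$ is the same for all $u\in X_0$, $v\in X_1$.
\end{df}

This is an ordered, directed version of the notion of cograph. We write $\cont$ for $2^{\aleph_0}$.

\begin{lem}\label{BIG}
For every infinite cardinal $\kappa$ there is a linearly ordered digraph $B$, of size at least $\kappa$, which is $(k,m)$-rich for all $k,m$ and is the union of at most $\cont$ decomposable sets.
\end{lem}

\begin{proof}
We build a chain $B_0\subseteq B_0'\subseteq B_1\subseteq B_1'\subseteq\dots$ of ordered digraphs, and colour each vertex when it is created. New vertices are placed after the old ones, and different steps use disjoint sets of colours. Let $B_0$ consist of $\kappa$ vertices of one colour, with no arcs.

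A started task $s$ has a scheme $I_s$, whose elements are vertices, and an identification of the digraph $M(I_s)$ with an induced subdigraph $D_s$ of the current digraph. Under this identification $\vec a$ is $\vec b$, and $z_i$ is the vertex $i$.

\emph{From $B_n$ to $B_n'$.} Add a separate kernel for each task in $B_n$ that has not been started yet. For such a task, $I_s$ is empty and $D_s$ is its kernel. Order the new vertices arbitrarily, and colour each of them by the element of $A$ to which it corresponds.

\emph{From $B_n'$ to $B_{n+1}$.} For each started task $s$, append to $I_s$ the set $Z_s=B_n'\setminus D_s$, ordered as in $B_n'$. For $j\in Z_s$ we read the labels off $B_n'$:
\begin{itemize}
\item $\alpha_j$ is the link of $j$ over the kernel of $s$;
\item if $i$ is in the old scheme, then $\beta_{ij}(t)=\lambda(t(z_i),j)$, where $t(z_i)$ is computed in $D_s$;
\item if $i\in Z_s$ and $i<j$, then $\beta_{ij}$ is the constant function with value $\lambda(i,j)$.
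\end{itemize}
Call the enlarged scheme $I_s'$. By 1) and 2), the subdigraph of $M(I_s')$ formed by $M(I_s)$ and the $z_j$ with $j\in Z_s$ is a copy of $B_n'$; we identify the two. Let $B_{n+1}$ be the union of the digraphs $M(I_s')$, taken pairwise disjoint outside $B_n'$, with no arcs between new vertices of different tasks. The scheme of $s$ is now $I_s'$.

A new vertex has the form $t(z_j)$ for a unique task $s$, vertex $j\in Z_s$ and $\alpha_j$-name $t$. Fix a linear order of the tasks, and order the new vertices lexicographically by $(s,j,t)$. Give $t(z_j)$ the colour
\[
(\text{template of }s,\ \alpha_j,\ t,\ \text{colour of }j).
\]

Let $B$ be the union of the chain. Every task in $B$ is started at some stage, and its structures $M(I_s)$ form a chain which exhausts $B$. The universal sentence of the template holds in the union of this chain. So $B$ is $(k,m)$-rich for all $k,m$.

There are countably many templates and terms, and $\cont$ links over $A$. So each step uses at most $\cont$ colours. We show, by induction on the steps, that every colour class is decomposable. There are no arcs inside $B_0$, and none between new kernel vertices of the same colour, since these belong to different tasks.

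Let then $X\subseteq B_{n+1}\setminus B_n'$ be a finite set of at least two vertices of one colour. If they come from several tasks, let $X_0$ consist of those from the first task. There are no arcs between $X_0$ and $X\setminus X_0$. If they all come from one task $s$, then $X=\{t(z_j)\mid j\in Y\}$, where the vertices $j\in Y\subseteq Z_s$ have the same colour and the same label $\alpha$. By induction, $Y$ has a splitting $Y_0,Y_1$ as in the definition of decomposability. The label $\beta_{ij}$ is then the same for all $i\in Y_0$, $j\in Y_1$. By \eqref{GAMMA}, so is $\lambda(t(z_i),t(z_j))$. Since $j\mapsto t(z_j)$ preserves the order, this gives the required splitting of $X$.
\end{proof}

\begin{teo}\label{WTHM}
There are two digraphs which satisfy the same sentences of $L(\HH_\omega)$ and disagree on $\pi$. Hence $L(\WW)\not\leq L(\HH_\omega)$.
\end{teo}

\begin{proof}
Take $A=A_2$, and let $B$ be the digraph of Lemma \ref{BIG} for some $\kappa>2^{\cont}$ (its order is not part of the vocabulary). By Lemma \ref{TRANSFER}, $A$ and $B$ agree on $L(\HH_\omega)$.

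\emph{$\pi$ is true in $A$.} We build a countable digraph with a function $h$ in finite stages. Its vertices are either \emph{plain}, and fixed by $h$, or of the form $w_{xy}$, with $h(w_{xy})=x$. At each stage, first add a new vertex $w_{xy}$ for each pair $x\neq y$ of existing vertices that lacks one. The arcs among the vertices that are not plain are given by \eqref{SHIFT}, which creates no loops. Then add plain vertices realizing all links over the current finite set. The union satisfies $\pi$ and $T_2$, so it is isomorphic to $A$.

\emph{$\pi$ is false in $B$.} Suppose that $h$ and the $w_{xy}$ witness $\pi$. Colour $B$ with at most $\cont$ colours so that the colour classes are decomposable, and give each pair $x<y$ the colour of $w_{xy}$. We repeat the classical counting argument for shift graphs. Let $C(x)$ be the set of all $(\gamma,n)$ such that there is a sequence $x=x_0<\dots<x_n$ whose consecutive pairs all have colour $\gamma$. There are at most $2^{\cont}$ possible sets $C(x)$, so $C(x)=C(y)$ for some $x<y$. Let $\gamma$ be the colour of this pair. Then $(\gamma,0)\in C(y)$, and $(\gamma,n)\in C(y)$ implies $(\gamma,n+1)\in C(x)=C(y)$.

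Hence there are $x_0<x_1<x_2<x_3$ such that the vertices $u_i=w_{x_ix_{i+1}}$, for $i=0,1,2$, have the same colour. They are distinct, because $h(u_i)=x_i$. By \eqref{SHIFT}, the only arcs among them are $(u_0,u_1)$ and $(u_1,u_2)$. So none of the three is related to the other two in the same way. One part of any splitting of $\{u_0,u_1,u_2\}$ is a singleton, and we have a contradiction with decomposability.
\end{proof}

\section{The characterization result}\label{CHAR}

\begin{teo}\label{MAIN}
Let $Q$ be a Henkin quantifier and $k\geq1$. Then $L(Q)\leq L(\EE^k_\omega)$ if and only if $Q$ has width at most $k$. Moreover, $L(Q)\leq L(\HH_\omega)$ if and only if $Q$ has finite width.
\end{teo}

\begin{proof}
$\Longleftarrow$) We first decompose $Q$. Let $y\in C$ and $y'\in C'$ belong to different components. Their dependency sets are comparable, say $D_y\subseteq D_{y'}$. If $y_1$ is a neighbour of $y$, then $D_{y_1}$ is also comparable with $D_{y'}$. It cannot contain $D_{y'}$, since it does not contain $D_y$; so $D_{y_1}\subseteq D_{y'}$. In the same way $y'$ can be replaced by a neighbour. By connectedness, $U_C\subseteq X_{C'}$.

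We can therefore list the components as $C_1,\dots,C_l$ so that $U_{C_i}\subseteq X_{C_{i+1}}$. Let $Q_i$ be the quantifier with existential variables $C_i$, universal variables $U_{C_i}\setminus X_{C_i}$, and the reduced dependency sets. Let $V$ be the set of universal variables outside $U_{C_l}$. We claim that $Q\varphi$ is equivalent to
\[
\forall X_{C_1}\ Q_1\ \forall(X_{C_2}\setminus U_{C_1})\ Q_2\ \dots\ \forall(X_{C_l}\setminus U_{C_{l-1}})\ Q_l\ \forall V\ \varphi .
\]
In the latter formula, the Skolem function of $y\in C_i$ has as arguments the variables of $D_y$ and the existential variables of the earlier components. By induction on $i$, these earlier variables are functions of variables in $U_{C_{i-1}}\subseteq D_y$. Substituting their Skolem terms removes them from the arguments of $y$, and proves the claim. (This substitution is the one used by Barbero, \cite{Bar13}, to show that certain declarations of independence between existential quantifiers are irrelevant.)

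If $Q$ has width at most $k$, then each $Q_i$ is obtained from some $\EE^k_n$ by deleting variables. So $L(Q)\leq L(\EE^k_\omega)\leq L(\HH_\omega)$.

$\Longrightarrow$) Suppose first that the width is finite and larger than $k$. Then some component contains $k+1$ variables whose reduced dependency sets are distinct singletons. Deleting the other variables leaves $\HH_{k+1}$. By Theorem \ref{ROWTHM}, $L(Q)\not\leq L(\EE^k_\omega)$.

Suppose now that the width is $\infty$, and let $C$ be a component with a reduced dependency set of size at least two. Then $C$ has more than one element. By Theorem \ref{WTHM}, it suffices to define $\WW$ from $Q$.

If there are neighbours $y,y'\in C$ with $|D_y\setminus D_{y'}|\geq2$, keep $y$, $y'$, two variables of $D_y\setminus D_{y'}$ and one of $D_{y'}\setminus D_y$. What remains is $\WW$.

Otherwise, the dependency sets of neighbours differ by the exchange of one variable. So all dependency sets in $C$ have the same size. Any two distinct ones are then incomparable, and so they also differ by the exchange of one variable. Take two of them, $X\cup\{a\}$ and $X\cup\{b\}$, with $a,b\notin X$ distinct. If all the others contained $X$, the reduced dependency sets would be singletons. So a third set omits some $c\in X$. As it omits only one element from each of the first two, it contains $a$ and $b$.

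Keep these three existential variables, and $a,b,c$. After renaming, we obtain the quantifier $\Delta$ with
\[
D_w=\{x,y\},\qquad D_v=\{x,z\},\qquad D_{v'}=\{y,z\}.
\]
If $f_v(x,z)=f_{v'}(y,z)$ for all $x,y,z$, then both sides depend only on $z$. Hence $\WW\varphi$ is equivalent to $\Delta(v=v'\land\varphi)$, where $v'$ does not occur in $\varphi$.
\end{proof}

\section{Some consequences}\label{CONS}

The case $k=2$ of the main theorem settles the question recorded in \cite{Zda19}.

\begin{cor}
There is an $n$ such that $L(\HH_k)\leq L(\EE_n)$ if and only if $k\leq2$.
\end{cor}

\begin{proof}
We have $\HH_2=\EE_1$, and $\HH_1$ is first-order. For $k\geq3$ the width of $\HH_k$ exceeds $2$.
\end{proof}

More generally, no number of additional existential variables makes up for a missing row.

\begin{cor}
$L(\EE_\omega)<L(\EE^3_\omega)<L(\EE^4_\omega)<\dots<L(\HH_\omega)<L^*$.
\end{cor}

By the theorem of Enderton and Walkoe (\cite{End70}, \cite{Wal70}), $L^*$ contains all of existential second-order logic. For $L(\HH_\omega)$ this fails at a very low level.

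\begin{cor}
There is a sentence of the form $\exists h\,\forall x\forall y\exists w\forall z\,\theta$, with $h$ a unary function symbol and $\theta$ quantifier-free, which is not equivalent to any set of $L(\HH_\omega)$ sentences.
\end{cor}

\begin{proof}
The sentence $\pi$ can be written in this form. Apply Theorem \ref{WTHM}.
\end{proof}

Finally, consider the \emph{function quantifier} $\mathsf F_k$ (see \cite{KryMos92}), the variant of $\HH_k$ in which all rows must use the same function.

\begin{cor}
$L(\mathsf F_{k+1})\not\leq L(\EE^k_\omega)$, even on countable structures.
\end{cor}

\begin{proof}
In the proof of Theorem \ref{ROWTHM}, a single function witnesses $\sigma_k$ in $A$, while no choice of functions does so in $B$.
\end{proof}

\section{Final remarks}

We have determined which Henkin quantifiers can be defined from rows with one universal variable, and how many such rows they require. The answer depends only on the width, which can be computed from the prefix in polynomial time. When a definition exists, it is the nested prefix of Theorem \ref{MAIN}, and it makes no use of negation.

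Our results concern equivalence on all structures. The hierarchy of rows is strict already on countable structures, but the proof for $\WW$ uses a digraph with more than $2^{\cont}$ vertices. We do not know whether $\WW$ is definable in $L(\HH_\omega)$ on countable structures. Neither construction applies to finite structures, and we leave the corresponding questions for them open.

\end{document}
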